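\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\hi}[1]{\lceil #1\rceil}

\title{What do trial means and variances imply about the benefit of individualizing among several treatments?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A search for an individualized treatment rule is worthwhile only if the best conceivable rule improves on the best single treatment. Galanter, Carone, Kessler and Luedtke bounded this improvement from the means and variances of a two-arm trial. Their bounds are tight when the outcome takes finitely many values, in which case they are found by linear programming. We determine the tight bounds for any number of treatments and any closed set of outcome values. The main difficulty is the lower bound for a bounded outcome. We show that it is the value of an explicit convex problem in two variables, however many treatments and outcome values there are. For two treatments and an outcome ranging over an interval, we give both bounds in closed form. For three or more treatments, we prove that no formula in radicals for the lower bound exists. We illustrate the results with summary statistics from a depression trial.
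\end{abstract}

\section{Introduction}

Patients with conditions such as major depressive disorder can usually be offered several treatments whose average effects are similar. It is natural to hope that matching patients to treatments would improve outcomes, but finding the characteristics on which to match is expensive. Before paying that cost, an investigator would like to know what published trials already imply. Often these report only the mean and variance of the outcome in each arm.

Galanter, Carone, Kessler and Luedtke \cite{galanter} used such summaries to bound the benefit of an ideal rule, one that gives each patient the treatment that is best for that patient. For two treatments and an outcome with $k$ possible values, they obtained tight upper and lower bounds from linear programs in $k^2$ variables. They noted that the programs extend to $K$ treatments, and the direct extension has $k^K$ variables. For outcomes with infinitely many values they gave a closed-form upper bound, which is not tight in general, and no nontrivial lower bound.

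The question amounts to bounding an expected maximum under unknown dependence, and its upper half has been studied in other fields. Bertsimas, Natarajan and Teo \cite{bnt06} found the largest expected maximum of real-valued variables with given means and variances, and related methods allow restricted ranges \cite{bnt04,nst}. When the whole distribution in each arm is known, both extremes are classical. The upper one is due to Lai and Robbins \cite{lai}, and Shahn \cite{shahn} has recently extended both to time-varying treatments. For bounded variables with given means and variances, tight bounds on a covariance were found by H\"ossjer and Sj\"olander \cite{hossjer}, and weighted sums of covariances are treated in \cite{burer}. We know of no earlier solution for the \emph{smallest} expected maximum in this setting, apart from linear programming on a finite scale. This is the quantity that tells us when some benefit is guaranteed.

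In this paper, we determine both bounds for every number of treatments and every closed set of outcome values. Our main result is the lower bound. We show that, once the mean and variance of the outcome under the ideal rule are fixed, only one explicit distribution needs to be examined. This reduces the problem to a convex one in two variables. For two treatments and an outcome ranging over an interval, the answer is a one-line formula. We prove that no comparable formula exists for three or more treatments. The accompanying upper bound adapts the method of \cite{bnt04,nst}.

\section{Context and uses of the bounds}

The two bounds answer different questions. The upper bound applies to every rule, so a small value argues against collecting further covariates. The lower bound applies to the ideal rule. A positive value shows that no single treatment is best for everyone, although it does not show that measured covariates can identify who needs which treatment.

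For two treatments and a finite scale, our bounds necessarily agree with the linear programs of \cite{galanter}, since both are tight. In that case our formulas show how the optimal values depend on the summary statistics. Those programs do not cover continuous outcomes, such as visual analog scores or restricted survival times, or unbounded counts.

\section{Results}

\subsection{Setting and notation}

There are $K\ge2$ treatments, labeled $a=0,\dots,K-1$. Their potential outcomes $Y^a$ take values in a known closed set $S\subseteq\R$ with at least two points, and larger values are better. We are given
\[
\mu_a=E(Y^a),\qquad \sigma_a^2=\mathrm{var}(Y^a)<\infty,\qquad q_a=\mu_a^2+\sigma_a^2 .
\]
A distribution on $S^K$ with these moments is called \emph{compatible}, and we assume that one exists. As in \cite{galanter}, the benefit of individualizing is $\mu_O-\mu_T$, where $\mu_O=E(\max_aY^a)$ and $\mu_T=\max_a\mu_a$. The tight bounds $b^-$ and $b^+$ are the infimum and supremum of the benefit over compatible distributions. Mixtures of compatible distributions are compatible, so every value strictly between the bounds occurs. When $S$ is bounded, the compatible distributions form a weakly compact set, so the bounds occur as well. We then write $m=\min S$ and $M=\max S$.

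For $s$ in the convex hull of $S$, let $\lo s$ and $\hi s$ be the nearest points of $S$ with $\lo s\le s\le\hi s$, and put
\[
\omega(s)=s^2+(s-\lo s)(\hi s-s).
\]
Thus $\omega$ equals $s^2$ on $S$ and is linear across each gap of $S$. We set $\omega=\infty$ outside the convex hull, and write $x_+=\max(x,0)$.

\subsection{Closed-form bounds for two treatments}

Let $K=2$, $S=[m,M]$ and $\sigma_0,\sigma_1>0$, and label the arms so that $\delta=\mu_1-\mu_0\ge0$. The tight lower bound is
\begin{equation}\label{two_lower}
b^-=\frac{\max\bigl\{0,\ \sigma_0(\sigma_0-\sigma_1)-\delta(\mu_0-m),\ \sigma_1(\sigma_1-\sigma_0)-\delta(M-\mu_1)\bigr\}}{M-m}.
\end{equation}
It was observed in \cite{galanter} that some benefit is guaranteed when the variances differ enough and the average effect is small enough. Formula \eqref{two_lower} gives the exact threshold.

For the upper bound, put $\sigma=\sigma_0+\sigma_1$ and
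\[
r^-=\max\left\{\frac{\sigma_0}{\mu_0-m},\frac{\sigma_1}{M-\mu_1}\right\},\qquad
r^+=\min\left\{\frac{M-\mu_0}{\sigma_0},\frac{\mu_1-m}{\sigma_1}\right\},\qquad
r_0=\frac{\delta+\sqrt{\sigma^2+\delta^2}}{\sigma}.
\]
With $r_*$ the median of $r^-$, $r_0$ and $r^+$,
\begin{equation}\label{two_upper}
b^+=\begin{cases}
(\sigma r_*-\delta)/(1+r_*^2)&\text{if }r^-\le r^+,\\
\min\{\mu_0-m,\ M-\mu_1\}&\text{if }r^->r^+.
\end{cases}
\end{equation}
When $r^-\le r_0\le r^+$, this equals $\frac12(\sqrt{\sigma^2+\delta^2}-\delta)$, the known bound for an unrestricted outcome \cite{bnt06}, whose form goes back to Scarf \cite{scarf}.

The closed-form bound of \cite{galanter} is $\frac12\sqrt{B^++\delta^2}$, where $B^+$ is an upper bound on $\mathrm{var}(Y^1-Y^0)$. Since the benefit equals $\frac12(E|Y^1-Y^0|-\delta)$, that bound always exceeds \eqref{two_upper} by at least $\delta/2$. Both formulas above are proved in Appendix~\ref{app_two}.

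\subsection{Main result: tight bounds for any number of treatments and any scale}\label{sec_main}

Suppose first that $S$ is bounded, and rescale the outcome so that $m=0$ and $M=1$. This divides the benefit by the original range. Let $(\mu,q)$, with $\mu_T\le\mu\le1$ and $0\le q\le\mu$, be candidate values for the first two moments of the outcome under the ideal rule. We test the candidate in three steps.

\begin{enumerate}
\item For $p\in[0,1]$ and $t\in S$, let
\begin{equation}\label{envelope}
g_p(t)=\max\Bigl\{q-\mu t,\ \ p(1-t),\ \ \max_a\,(q_a-\mu_at)\Bigr\}.
\end{equation}
Extend $g_p$ linearly across the gaps of $S$, and by zero to $t>1$. The result is convex and piecewise linear, with finitely many kinks, all in $S$. Give each kink $z>0$ the weight $w_p(z)=\{g_p'(z+)-g_p'(z-)\}/z$.

\item Call $p$ \emph{admissible} if $\sum_zw_p(z)\le1$, $\sum_zzw_p(z)=\mu$ and $\sum_zz^2w_p(z)=q$. The admissible values, if there are any, form an interval $[0,p^*]$. Let $Z_{\mu,q}$ equal each kink $z$ with probability $w_{p^*}(z)$, and $0$ with the remaining probability.

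\item For an $S$-valued $Z$ with $E(Z)\ge\mu_a$, choose a cap $s_a\in[0,1]$ such that $E\{\min(Z,s_a)\}=\mu_a$, and let $H_a(Z)=E[\omega\{\min(Z,s_a)\}]$. Define
\[
V(\mu,q)=\max_a\,\{H_a(Z_{\mu,q})-q_a\}.
\]
Set $V=\infty$ if no $p$ is admissible or if $(\mu,q)$ is outside the stated range.
\end{enumerate}

\noindent\emph{The function $V$ is convex, and the tight lower bound is}
\begin{equation}\label{main_lower}
b^-=\min\{\mu:\ V(\mu,q)\le0\text{ for some }q\}-\mu_T .
\end{equation}
\emph{Moreover, if $o$ is any arm with the largest mean, then}
\begin{equation}\label{main_zero}
b^-=0\quad\text{if and only if}\quad V(\mu_o,q_o)\le0 .
\end{equation}

The outcome under the ideal rule lies above the outcome in every arm. It must therefore be dispersed enough to accommodate the arms with large variance, and concentrated enough to accommodate those with small variance. Step 1 builds in the first requirement and Step 3 checks the second. The substance of the proof is that, among all distributions with moments $(\mu,q)$ that meet the first requirement, $Z_{\mu,q}$ does best on the second for all arms simultaneously.

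The variable $Z_{\mu,q}$ takes at most $2K+4$ values, whatever the set $S$. The values of $\mu$ allowed in \eqref{main_lower} form an interval ending at $1$. The bound can therefore be found by bisection on $\mu$, with a convex minimization over the single variable $q$ at each step. By \eqref{main_zero}, one evaluation of $V$ decides whether any benefit is guaranteed.

For the upper bound, no rescaling is needed. Put $T_a(0)=0$, $T_a(1)=\mu_a$ and, for $0<p<1$,
\[
T_a(p)=\max\left\{x:\ p\,\omega\Bigl(\frac xp\Bigr)+(1-p)\,\omega\Bigl(\frac{\mu_a-x}{1-p}\Bigr)\le q_a\right\}.
\]
Then
\begin{equation}\label{main_upper}
b^+=\sup\Bigl\{\sum_aT_a(p_a):\ p_a\ge0,\ \sum_ap_a=1\Bigr\}-\mu_T .
\end{equation}
Here $p_a$ is the share of patients whom the ideal rule assigns to treatment $a$, as in \cite{nst}. For $S=[m,M]$,
\begin{equation}\label{T_interval}
T_a(p)=\min\bigl\{pM,\ \ \mu_a-(1-p)m,\ \ p\mu_a+\sigma_a\sqrt{p(1-p)}\bigr\}.
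\end{equation}

Finally, if $S$ is unbounded, then \eqref{main_upper} still holds and $b^-=0$. A known range is thus necessary for means and variances to keep the benefit away from zero. All statements in this subsection are proved in Appendix~\ref{app_main}.

\subsection{No closed form for three or more treatments}

One might hope to solve \eqref{main_lower} by a formula like \eqref{two_lower}. Consider, however, three treatments with $S=[0,20]$ and
\begin{equation}\label{example}
(\mu_0,\mu_1,\mu_2)=(5,10,10),\qquad(\sigma_0^2,\sigma_1^2,\sigma_2^2)=(1,36,80).
\end{equation}
We show in Appendix~\ref{app_three} that $b^-=(5-r)/(1+r^2)\approx1.326$, where $r\in(13/10,4/3)$ is a root of
\begin{equation}\label{sextic}
f(x)=9x^6+6x^5-28x^4-6x^3+6x^2-2x+19,
\end{equation}
and that this value of $b^-$ cannot be expressed by radicals over $\mathbb Q$. Hence no formula for $b^-$ can be built from the summary statistics, the range and rational constants by finitely many arithmetic operations, root extractions and case distinctions. Duplicating an arm gives the same conclusion for every $K>3$.

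The example also shows that comparing arms in pairs loses information. The best bound obtainable from \eqref{two_lower} is about $1.317$.

\section{Extensions: rating scales and stratified summaries}

On a fine scale, the bounds for an interval are nearly exact. Suppose that $S$ is bounded, that its gaps have length at most $h$, and that $\sigma_a\ge h/2$ for all $a$. Let $\beta^-(\epsilon)$ and $\beta^+(\epsilon)$ be the tight bounds for the interval $[m,M]$ with means $\mu_a$ and variances $\sigma_a^2-\epsilon_a$. With $\epsilon$ ranging over $\{0,h^2/4\}^K$, Appendix~\ref{app_scale} shows that
\begin{equation}\label{bracket}
\beta^-(0)\le b^-\le\max_\epsilon\beta^-(\epsilon),\qquad
\min_\epsilon\beta^+(\epsilon)\le b^+\le\beta^+(0).
\end{equation}
For two treatments, this encloses the values of the linear programs of \cite{galanter} between closed-form expressions.

If summaries are reported within the levels $c$ of a covariate $C$, the decomposition used in \cite{galanter} applies unchanged. Let $\mu_C=\sum_c\pr(C=c)\max_aE(Y^a\mid C=c)$, and let $b_c^\pm$ be our bounds within stratum $c$. The overall bounds are $\mu_C-\mu_T+\sum_c\pr(C=c)\,b_c^\pm$. They are tight because the joint distribution can be chosen separately in each stratum.

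\section{Estimation and inference}

The bounds can be estimated by replacing $(\mu_a,q_a)$ with the first two sample moments in each arm. Suppose that $S$ is bounded and rescaled as above. Mixing distributions shows that $\mu_T+b^-$ is convex and $\mu_T+b^+$ is concave in the vector of all these moments. Both are therefore continuous on the interior of their domain. It follows that the estimates are consistent whenever $\omega(\mu_a)<q_a<\mu_a$ for all $a$.

For uncertainty, the projection argument of \cite{galanter} carries over. Given a confidence region for the moments, the infimum of $b^-$ and the supremum of $b^+$ over its attainable points enclose $[b^-,b^+]$ whenever the region contains the true moments.

\section{Illustration using EMBARC summary statistics}

We revisit the comparison of sertraline with placebo in the EMBARC trial, using the summaries reported in the preprint version of \cite{galanter}. The outcome is the Hamilton depression score, an integer from 0 to 52. The means were 10.73 on sertraline and 11.94 on placebo, with standard deviations 6.53 and 7.52. Low scores are better, so we subtract the score from 52. This gives $\mu_0=40.06$ and $\delta=1.21$. Table~\ref{tab} also includes the two hypothetical effects considered in \cite{galanter}, with the placebo mean and both variances held fixed.

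\begin{table}[ht]
\centering\small
\caption{Estimated bounds on the benefit, in Hamilton points. The second column is computed from the formula in \cite{galanter}, and the third is quoted from that paper.}\label{tab}
\medskip
\begin{tabular}{ccccccc}
\toprule
&\multicolumn{2}{c}{Bounds of \cite{galanter}}&\multicolumn{2}{c}{Interval, \eqref{two_lower}--\eqref{two_upper}}&\multicolumn{2}{c}{Integer scale, \eqref{bracket}}\\
$\delta$&Closed form&Linear programs&$b^-$&$b^+$&$b^-$&$b^+$\\
\midrule
1.21&7.051&$(0,\,6.43)$&0&6.446&0&$[6.428,\,6.447]$\\
3.63&7.256&$(0,\,5.43)$&0&5.441&0&$[5.423,\,5.441]$\\
0&7.025&$(0.14,\,7.01)$&0.143&7.025&$[0.143,\,0.146]$&$[7.007,\,7.025]$\\
\bottomrule
\end{tabular}
\end{table}

The formulas locate each linear programming value to within 0.02 points. The lower bound in the last row is simply $7.52\,(7.52-6.53)/52$. By \eqref{two_lower}, the bound for the interval falls to zero once the advantage of sertraline reaches about 0.19 points, well below the observed 1.21.

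\section{Discussion}

Arm-specific means and variances confine the benefit of individualizing to an interval, and we have determined that interval for every number of treatments and every closed outcome set. The lower endpoint has a closed form for two treatments on an interval. With more treatments it is still a two-variable convex problem, but it has no general solution in radicals.

Because the bounds are tight, narrowing them requires more information, such as stratified summaries, higher moments or assumptions on the dependence between potential outcomes. Our results concern identification. How short a valid confidence interval based on summary statistics can be is a separate question, which we have not addressed.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Appendices}

Appendix~\ref{app_main} proves the main result. Appendix~\ref{app_two} derives the formulas for two treatments, Appendix~\ref{app_three} treats the three-treatment example, and Appendix~\ref{app_scale} proves \eqref{bracket}.

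We enlarge probability spaces freely to allow independent randomization. Let $U$ be uniform on $(0,1)$. For $s$ in the convex hull of $S$, let $R(s)=\hi s$ if $U(\hi s-\lo s)<s-\lo s$, and $R(s)=\lo s$ otherwise. When $R$ is applied to random arguments, $U$ is independent of them. For each value of $U$, the map $R$ is nondecreasing and fixes every point of $S$. Also,
\[
E\{R(s)\}=s,\qquad E\{R(s)^2\}=\omega(s).
\]
The function $\omega$ is convex, being a linear interpolant of a convex function. In particular, $\omega(\mu_a)\le q_a$ by Jensen's inequality.

\section{Proof of the main result}\label{app_main}

In the first three subsections, $S$ is bounded with $m=0$ and $M=1$, so that $q_a\le\mu_a$. For $s,t\in[0,1]$ and an $S$-valued $Z$, define
\[
\ell_s(z)=(\lo s-z)_+(\hi s-z),\qquad G_Z(t)=E\{Z(Z-t)_+\}.
\]
The function $\ell_s$ is nonincreasing. The function $G_Z$ is convex, and it is linear across each gap of $S$.

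\subsection{When a variable can lie above a given arm}

\begin{prop}\label{prop_dom}
Let $Z$ take values in $S$, with $E(Z)\ge\mu_a$. Then
\begin{equation}\label{H_dual}
H_a(Z)=\max_{s\in[0,1]}\bigl[E\{\ell_s(Z)\}+(\lo s+\hi s)\mu_a-\lo s\hi s\bigr].
\end{equation}
An $S$-valued $Y\le Z$ with $E(Y)=\mu_a$ and $E(Y^2)=q_a$ exists if and only if $H_a(Z)\le q_a$ and
\begin{equation}\label{spread}
G_Z(t)\ge q_a-\mu_at\quad\text{for all }t\in[0,1].
\end{equation}
\end{prop}

\begin{proof}
A cap $s_a$ exists because $E\{\min(Z,s)\}$ rises continuously from $0$ to $E(Z)$. Let $Y\le Z$ be $S$-valued with mean $\mu_a$. No point of $S$ lies strictly between $\lo s$ and $\hi s$, so
\begin{equation}\label{pointwise}
(Y-\lo s)(Y-\hi s)\ge\ell_s(Y)\ge\ell_s(Z).
\end{equation}
Hence $E(Y^2)$ is at least the bracket in \eqref{H_dual} for every $s$.

The variable $Y_{\rm lo}=R\{\min(Z,s_a)\}$ is $S$-valued, is at most $Z$, and has mean $\mu_a$ and second moment $H_a(Z)$. It equals $Z$ when $Z\le\lo{s_a}$, and otherwise lies in $\{\lo{s_a},\hi{s_a}\}$. It therefore gives equality in \eqref{pointwise} at $s=s_a$. This proves \eqref{H_dual} and the necessity of $H_a(Z)\le q_a$. Condition \eqref{spread} is necessary because $Y(Y-t)\le Z(Z-t)_+$.

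For sufficiency, choose $t\in[0,1]$ with $E\{ZI(Z>t)\}\le\mu_a\le E\{ZI(Z\ge t)\}$. Let $Y_{\rm hi}$ equal $Z$ when $Z>t$ and $0$ when $Z<t$. When $Z=t$, randomize between $Z$ and $0$ so that $E(Y_{\rm hi})=\mu_a$. Then $Y_{\rm hi}(Y_{\rm hi}-t)=Z(Z-t)_+$, and \eqref{spread} gives $E(Y_{\rm hi}^2)\ge q_a$. Since $E(Y_{\rm lo}^2)\le q_a$, choosing between $Y_{\rm lo}$ and $Y_{\rm hi}$ with a suitable independent coin gives the required $Y$.
\end{proof}

\subsection{One distribution that is best for all arms}

Fix $\mu_T\le\mu\le1$ and $0\le q\le\mu$. Let $\mathcal A(\mu,q)$ be the set of distributions on $S$ that have first two moments $(\mu,q)$ and satisfy \eqref{spread} for every $a$. Without the constraints \eqref{spread} and with $S$ an interval, the next statement reduces to a classical extremal property of the two-point distribution with an atom at the upper endpoint \cite{karlin,denuit}. We borrow from that theory the idea of counting sign changes.

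\begin{prop}\label{prop_ext}
The set $\mathcal A(\mu,q)$ is nonempty if and only if some $p$ is admissible. In that case the admissible values form an interval $[0,p^*]$, the distribution of $Z^*=Z_{\mu,q}$ belongs to $\mathcal A(\mu,q)$, and every $Z$ with distribution in $\mathcal A(\mu,q)$ satisfies
\[
E\{\ell_s(Z^*)\}\le E\{\ell_s(Z)\}\quad\text{for all }s\in[0,1].
\]
Consequently $H_a(Z^*)\le H_a(Z)$ for every $a$.
\end{prop}

\begin{proof}
For $0<u\le v\le1$, direct integration gives
\begin{align}
(u-z)_+(v-z)&=\frac{v-u}{u}\,z(u-z)_++2uv\int_0^u\frac{z(t-z)_+}{t^3}\,dt,&&0<z\le1,\label{id_left}\\
(z-v)_+(z-u)&=\frac{v-u}{v}\,z(z-v)_++2uv\int_v^1\frac{z(z-t)_+}{t^3}\,dt,&&0\le z\le1.\label{id_right}
\end{align}
Indeed, the two integrals equal $(u-z)_+^2/(2u^2)$ and $(z-v)_+^2/(2v^2)$. We also use
\begin{equation}\label{parity}
z(t-z)_+=z(z-t)_+-z^2+tz,\qquad g_p(t)=\sum_zw_p(z)\,z(z-t)_+ .
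\end{equation}
The second identity holds because both sides are continuous and piecewise linear, have the same jumps in slope, and vanish for $t\ge1$.

\medskip\noindent\emph{Step 1: the admissible values.}
Let $p$ be admissible, and complete $w_p$ to a probability distribution by adding mass at $0$. By \eqref{parity}, its function $G$ is $g_p$. Since $g_p$ lies above all the lines in \eqref{envelope} throughout $[0,1]$, this distribution belongs to $\mathcal A(\mu,q)$, and its mass at $1$ is $-g_p'(1-)\ge p$.

Conversely, let $Z$ have distribution in $\mathcal A(\mu,q)$, and let $0\le p\le\pr(Z=1)$. The function $G_Z$ lies above all the lines in \eqref{envelope} and is linear across gaps, so
\[
q-\mu t\le g_p(t)\le G_Z(t)\quad\text{on }[0,1].
\]
Since $G_Z(0)=q$ and $G_Z'(0+)=-\mu$, the same is true of $g_p$. By \eqref{parity}, $w_p$ has first moment $\mu$ and second moment $q$. Now \eqref{id_left} with $u=v=1$ and \eqref{parity} give
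\[
\sum_zw_p(z)-2\mu+q=2\int_0^1\frac{g_p(t)-q+\mu t}{t^3}\,dt
\le2\int_0^1\frac{G_Z(t)-q+\mu t}{t^3}\,dt=\pr(Z>0)-2\mu+q .
\]
Thus $p$ is admissible.

The set $\mathcal A(\mu,q)$ is weakly compact and the mass at $1$ is upper semicontinuous. If the set is nonempty, this mass therefore has a maximum $p^*$. We have shown that the admissible values are exactly $[0,p^*]$, that $Z^*$ has distribution in $\mathcal A(\mu,q)$, and that $\pr(Z^*=1)=p^*$.

\medskip\noindent\emph{Step 2: a single sign change.}
Fix $Z$ with distribution in $\mathcal A(\mu,q)$, and put $D=G_Z-G_{Z^*}=G_Z-g_{p^*}$. Then $D(0)=D(1)=0$, and $D$ is linear across gaps. We claim that if $D(t_0)<0$ for some $t_0\in S$, then $D\le0$ on $[t_0,1]$.

The only line in \eqref{envelope} that can exceed $G_Z$ is $p^*(1-t)$, so $g_{p^*}(t_0)=p^*(1-t_0)$. The convex function $g_{p^*}$ lies above this line and meets it at $t_0$ and at $1$, so it equals the line on $[t_0,1]$. Hence $D$ is convex on $[t_0,1]$ and nonpositive at both ends, which proves the claim.

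\medskip\noindent\emph{Step 3: an atom at zero.}
We claim that if $\pr(Z^*=0)>0$, then $D\le0$ on $[0,1]$. Suppose that $Z^*$ also has an atom at some $z_2\in(0,1)$, and that $S$ contains a point $z_1\in(0,z_2)$. Regard the third divided difference at $0,z_1,z_2,1$ as a signed measure $\tau$. Its weights have signs $-,+,-,+$, and it annihilates $1$, $z$ and $z^2$. The integral of $z(z-t)_+$ against $\tau$ is the second divided difference of the convex function $(z-t)_+$ at $z_1,z_2,1$, so it is nonnegative. Adding a small positive multiple of $\tau$ to the distribution of $Z^*$ therefore gives a member of $\mathcal A(\mu,q)$ with more mass at $1$. This contradicts Step 1.

It follows that $Z^*$ is supported on $\{0,z_2,1\}$, where $z_2$ is either $0$ or the least positive point of $S$. On $[0,z_2]$, both $G_Z$ and $G_{Z^*}$ equal $q-\mu t$. On $[z_2,1]$, the function $G_{Z^*}$ is linear, so $D$ is convex there and vanishes at both ends. This proves the claim.

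\medskip\noindent\emph{Step 4: the comparison.}
Fix $s$, and write $u=\lo s$, $v=\hi s$ and $J=E\{\ell_s(Z)\}-E\{\ell_s(Z^*)\}$. If $u=0$, then $J=0$, so assume $u>0$. On $S$ we have $\ell_s(z)=(z-u)(z-v)-(z-v)_+(z-u)$. Since $Z$ and $Z^*$ share their first two moments, \eqref{id_right} gives
\begin{equation}\label{J_right}
J=-\frac{v-u}{v}D(v)-2uv\int_v^1\frac{D(t)}{t^3}\,dt .
\end{equation}
Likewise, \eqref{id_left} and \eqref{parity} give
\begin{equation}\label{J_left}
J=uv\{\pr(Z=0)-\pr(Z^*=0)\}+\frac{v-u}{u}D(u)+2uv\int_0^u\frac{D(t)}{t^3}\,dt .
\end{equation}
The last integral converges absolutely, by Tonelli's theorem applied to \eqref{id_left} for $Z$ and $Z^*$ separately.

If $D\le0$ on $[v,1]$, then $J\ge0$ by \eqref{J_right}. Otherwise, Step 3 gives $\pr(Z^*=0)=0$, and Step 2 gives $D\ge0$ on $S\cap[0,v]$. By linearity across gaps, $D\ge0$ on $[0,v]$, and so $J\ge0$ by \eqref{J_left}. The statement about $H_a$ follows from \eqref{H_dual}.
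\end{proof}

\subsection{The lower bound}

\begin{prop}
For every $K\ge2$ and every closed $S\subseteq[0,1]$ containing $0$ and $1$, the function $V$ is convex, and \eqref{main_lower} and \eqref{main_zero} hold. The values of $\mu$ allowed in \eqref{main_lower} form the interval $[\mu_T+b^-,1]$.
\end{prop}

\begin{proof}
Take a compatible distribution, and let $Z\ge\max_aY^a$ be $S$-valued with moments $(\mu,q)$. By Proposition~\ref{prop_dom}, its distribution is in $\mathcal A(\mu,q)$ and $H_a(Z)\le q_a$ for all $a$. Proposition~\ref{prop_ext} then gives $V(\mu,q)\le0$. Applying this to $Z=\max_aY^a$, under a distribution that attains $b^-$, shows that $\mu=\mu_T+b^-$ is allowed in \eqref{main_lower}.

Conversely, suppose that $V(\mu,q)\le0$. Then $Z_{\mu,q}$ satisfies both conditions of Proposition~\ref{prop_dom} for every arm. We can therefore construct compatible outcomes with $Y^a\le Z_{\mu,q}$ for all $a$, and their benefit is at most $\mu-\mu_T$. This proves \eqref{main_lower}.

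If $b^-=0$, then $\max_aY^a=Y^o$ almost surely under a distribution attaining it, and so $V(\mu_o,q_o)\le0$. The reverse implication in \eqref{main_zero} follows from \eqref{main_lower}.

For convexity, take two points at which $V$ is finite, and let $Z$ be a mixture of the corresponding variables $Z_{\mu,q}$. Its distribution belongs to $\mathcal A$ at the same mixture of the two points. By Proposition~\ref{prop_ext}, the value of $V$ there is at most $\max_a\{H_a(Z)-q_a\}$. By \eqref{H_dual}, this expression is convex in the distribution of $Z$, so it is at most the mixture of the two values of $V$. Finally, taking $Z=1$ in the first paragraph gives $V(1,1)\le0$, and the last assertion follows by convexity.
\end{proof}

\subsection{The upper bound, and unbounded outcomes}

Conditioning on which arm is best, as we do next, is the device used in \cite{bnt04,nst}.

\begin{prop}\label{prop_upper}
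Formula \eqref{main_upper} holds for every closed $S$, and \eqref{T_interval} holds for $S=[m,M]$. If $S$ is unbounded, then $b^-=0$.
\end{prop}

\begin{proof}
The set defining $T_a(p)$ is compact and contains $p\mu_a$, so $T_a$ is well defined. Under a compatible distribution, let $A$ be the smallest index of a best treatment. Put $p_a=\pr(A=a)$ and $x_a=E\{Y^aI(A=a)\}$. Jensen's inequality for $\omega$, applied on $\{A=a\}$ and on its complement, gives $x_a\le T_a(p_a)$. Hence $\mu_O=\sum_ax_a\le\sum_aT_a(p_a)$.

Conversely, given probabilities $p_a$, draw $A$ from them. Let $X_a=T_a(p_a)/p_a$ when $A=a$, and $X_a=\{\mu_a-T_a(p_a)\}/(1-p_a)$ otherwise. Then $E(X_a)=\mu_a$ and $E\{\omega(X_a)\}\le q_a$. Any outcomes with $E(Y^a\mid A)=X_a$ satisfy
\begin{equation}\label{attain}
E(\max_aY^a)\ge\sum_aE\{Y^aI(A=a)\}=\sum_aT_a(p_a).
\end{equation}
The choice $R(X_a)$ has second moment at most $q_a$. If $S$ is bounded, unbiased rounding of $X_a$ to $\{m,M\}$ has second moment $(m+M)\mu_a-mM\ge q_a$. Choosing between the two with an independent coin gives second moment $q_a$. This proves \eqref{main_upper} for bounded $S$.

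For $S=[m,M]$, the constraint defining $T_a(p)$ says that $x/p$ and $(\mu_a-x)/(1-p)$ lie in $[m,M]$ and that $(x-p\mu_a)^2\le\sigma_a^2p(1-p)$. This gives \eqref{T_interval}.

Now let $S$ be unbounded, and let $P$ be a distribution on $S^K$ with means $\mu_a$ and second moments $q_a'\le q_a$. If $q_a'<q_a$, then $\sigma_a>0$, so $S$ has points on both sides of $\mu_a$. Two-point distributions on $S$ with mean $\mu_a$ then have arbitrarily large variance. For each $\varepsilon\in(0,1)$, mixing therefore gives a distribution $P_\varepsilon$ on $S^K$ with means $\mu_a$ and second moments $q_a'+(q_a-q_a')/\varepsilon\le q_a/\varepsilon$. The distribution $(1-\varepsilon)P+\varepsilon P_\varepsilon$ is compatible, and
\[
\varepsilon\,\bigl|E_{P_\varepsilon}(\max_aY^a)\bigr|\le\sum_a\sqrt{\varepsilon q_a}\longrightarrow0\quad\text{as }\varepsilon\to0 .
\]
Thus $E_P(\max_aY^a)$ is a limit of compatible values of $\mu_O$. Taking $Y^a=R(X_a)$ and using \eqref{attain} proves \eqref{main_upper}. Taking $Y^a=R(\mu_a)$ with a common $U$, so that $\max_aY^a=R(\mu_T)$, proves $b^-=0$.
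\end{proof}

\section{Proof of the bounds for two treatments}\label{app_two}

\begin{prop}
If $K=2$, $S=[m,M]$, $\delta\ge0$ and $\sigma_0,\sigma_1>0$, then \eqref{two_lower} and \eqref{two_upper} hold.
\end{prop}

\begin{proof}
Rescale so that $S=[0,1]$. Then $0<\sigma_a^2\le\mu_a(1-\mu_a)$.

\medskip\noindent\emph{Lower bound.}
The benefit is $E\{(Y^0-Y^1)_+\}$. Replacing $(Y^0,Y^1)$ by $(1-Y^1,1-Y^0)$ preserves both the benefit and $\delta$, and exchanges the last two entries in \eqref{two_lower}. We may thus assume that $\eta=\sigma_0-\sigma_1\ge0$, and the claim becomes $b^-=(\sigma_0\eta-\delta\mu_0)_+$. Since $0\le Y^0\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
E\{(Y^0-Y^1)_+\}\ge E\{Y^0(Y^0-Y^1)\}\ge q_0-\mu_0\mu_1-\sigma_0\sigma_1=\sigma_0\eta-\delta\mu_0 .
\end{equation}
It remains to attain the bound.

Suppose that $\sigma_0\eta>\delta\mu_0$, and put $c=\mu_0+\sigma_0\delta/\eta$. Then $\mu_0\le c<q_0/\mu_0\le1$. Let $Y^0$ take the values $0$, $c$ and $1$ with probabilities
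\[
\frac{\sigma_0^2+(c-\mu_0)(1-\mu_0)}{c},\qquad\frac{\mu_0-q_0}{c(1-c)},\qquad\frac{q_0-c\mu_0}{1-c}.
\]
These are nonnegative, sum to one and give moments $(\mu_0,q_0)$. The variable $Y^1=c+(\sigma_1/\sigma_0)(Y^0-c)$ lies in $[0,1]$ and has mean $\mu_1$ and variance $\sigma_1^2$. Both inequalities in \eqref{cs} are equalities for this pair.

Suppose instead that $\sigma_0\eta\le\delta\mu_0$. Let $Y^0=(q_0/\mu_0)I(U\le\mu_0^2/q_0)$, which has the required moments and satisfies $Y^0-\mu_0\le\sigma_0^2/\mu_0$. If $\sigma_0\sigma_1\le\mu_0(1-\mu_1)$, take $Y^1=\mu_1+(\sigma_1/\sigma_0)(Y^0-\mu_0)$. Then $Y^1\le1$ and $Y^1-Y^0\ge\delta-\eta\sigma_0/\mu_0\ge0$. If $\sigma_0\sigma_1>\mu_0(1-\mu_1)$, then
\[
\pi=\frac{\sigma_1^2}{\sigma_1^2+(1-\mu_1)^2}>\frac{\mu_0^2}{q_0}.
\]
In that case take $Y^1=1$ when $U\le\pi$, and $Y^1=\mu_1-\sigma_1^2/(1-\mu_1)\ge0$ otherwise. Then $Y^1=1$ whenever $Y^0>0$. In both cases the pair is compatible and the benefit is zero.

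\medskip\noindent\emph{Upper bound.}
By Proposition~\ref{prop_upper}, we must maximize $\phi(p)=T_1(p)+T_0(1-p)$. Put $r=\sqrt{p/(1-p)}$. By \eqref{T_interval},
\begin{align*}
T_1(p)&=p\ \text{ if }r\le\frac{\sigma_1}{1-\mu_1},&T_1(p)&=\mu_1\ \text{ if }r\ge\frac{\mu_1}{\sigma_1},\\
T_0(1-p)&=\mu_0\ \text{ if }r\le\frac{\sigma_0}{\mu_0},&T_0(1-p)&=1-p\ \text{ if }r\ge\frac{1-\mu_0}{\sigma_0}.
\end{align*}
In each row the first threshold is at most the second, and the square-root term of \eqref{T_interval} applies between them. Each $T_a$ is concave, with initial slope $1$ and final slope $0$. Hence $\phi$ is nondecreasing for $r\le r^-$ and nonincreasing for $r\ge r^+$.

If $r^-\le r^+$, we may restrict attention to $r\in[r^-,r^+]$, where
\[
\phi(p)-\mu_1=\sigma\sqrt{p(1-p)}-(1-p)\delta=\frac{\sigma r-\delta}{1+r^2}.
\]
The derivative in $p$ is $\delta+\sigma(r^{-1}-r)/2$, which is decreasing and vanishes at $r_0$. The maximum is therefore at $r_*$.

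If $r^->r^+$, then either $\sigma_0/\mu_0>\mu_1/\sigma_1$ or $\sigma_1/(1-\mu_1)>(1-\mu_0)/\sigma_0$. An intermediate value of $r$ gives $\phi=\mu_0+\mu_1$ in the first case and $\phi=1$ in the second. Since $\phi\le\min(\mu_0+\mu_1,1)$ always, this minimum is the maximal value of $\phi$. Subtracting $\mu_1$ gives \eqref{two_upper}.
\end{proof}

\section{Proof that three treatments admit no formula in radicals}\label{app_three}

Galois theory was used to exclude closed-form solutions of geometric optimization problems by Bajaj \cite{bajaj}. We need three standard facts \cite{cox}.
\begin{enumerate}
\item[(i)] If an irreducible polynomial over $\mathbb Q$ has a root expressible by radicals, then its Galois group is solvable.
\item[(ii)] Suppose that, modulo a prime not dividing its leading coefficient, an integer polynomial is a product of distinct irreducible factors. Then its Galois group contains a permutation whose cycle lengths are the degrees of those factors.
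\item[(iii)] A solvable primitive permutation group has prime-power degree.
\end{enumerate}

\begin{prop}
The polynomial \eqref{sextic} has a root $r\in(13/10,4/3)$. For $S=[0,20]$ and the summaries \eqref{example}, the tight lower bound is $b^-=(5-r)/(1+r^2)$. This number is not expressible by radicals over $\mathbb Q$.
\end{prop}

\begin{proof}
A root exists because $f(13/10)=-0.893939$ and $f(4/3)=11/81$.

\medskip\noindent\emph{Step 1: a compatible distribution.}
Put $N=1+r^2$ and
\[
z_0=5-r,\quad c_0=5+\frac1r,\quad z_1=\frac{2N}{N-2},\quad p=\frac{4N-9}{9N-20},\quad w=\frac{5(N-2)^2}{N(9N-20)},\quad c_1=20-\frac{z_0}{Np}.
\]
Then $1/N+w+p=1$ and $w>0$. The range of $r$ gives
\[
3.66<z_0<3.7,\quad5.7<c_0<5.8,\quad7.1<z_1<7.8,\quad0.41<p<0.43,\quad16.6<c_1<17 .
\]
Let $(Y^0,Y^1,Y^2)$ equal $(z_0,z_0,0)$, $(c_0,z_1,z_1)$ and $(c_0,c_1,20)$ with probabilities $1/N$, $w$ and $p$. Substitution shows that the means are $5$, $10$ and $10$, that $\mathrm{var}(Y^0)=1$, and that $\mathrm{var}(Y^2)=80$. Also,
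\[
\mathrm{var}(Y^1)-36=44+\frac{z_0^2-40z_0}{N}+\frac{z_0^2}{N^2p}=\frac{20f(r)}{N^2(4N-9)}=0 .
\]
The distribution is thus compatible, and its benefit is $z_0/N$.

\medskip\noindent\emph{Step 2: optimality.}
Define
\[
\theta=\Bigl(\frac{20-c_1}{20-z_1}\Bigr)^2,\qquad
\alpha=\frac{z_0^2-\theta z_1^2}{c_0^2-z_0^2},\qquad
\lambda=2\alpha(c_0-z_0)+2(c_1-z_0).
\]
We have $0<\theta<1$ and $z_1\sqrt\theta<7.8\times3.4/12.2<z_0$, so $\alpha$ and $\lambda$ are positive. Let
\begin{align*}
F(z)&=\lambda z+\alpha(c_0-z)_+^2+(c_1-z)_+^2,\\
\psi(z)&=(1+\alpha)(z-z_0)^2-\alpha(z-c_0)^2-\theta(z-z_1)^2 .
\end{align*}
The function $F$ is convex with $F'(z_0)=0$, so $F\ge F(z_0)$. The quadratic $\psi$ is convex with $\psi(0)=0$. Moreover,
\[
F(z)-\psi(z)-F(z_0)=\alpha(c_0-z)_+^2+\theta(z-z_1)^2-(z-c_1)_+^2 .
\]
The right side vanishes at $z_1$ and $20$. It is nonnegative on $[0,20]$, because $(z-c_1)/(z-z_1)$ increases from $0$ to $\sqrt\theta$ on $[c_1,20]$. For any $(y_0,y_1,y_2)\in[0,20]^3$ with maximum $z$, it follows that
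\[
\lambda z+\alpha(y_0-c_0)^2+(y_1-c_1)^2-\psi(y_2)\ge F(z)-\max\{0,\psi(z)\}\ge F(z_0).
\]
The left side equals $F(z_0)$ at the three points of Step 1. The expectations of its last three terms are the same under all compatible distributions. The distribution of Step 1 therefore minimizes $\mu_O$, and $b^-=z_0/N$.

\medskip\noindent\emph{Step 3: the Galois group.}
Modulo $7$,
\[
f(x)\equiv2(x-3)f_5(x),\qquad f_5(x)=x^5-x^4-3x^3+2x^2+2x-2 .
\]
In $\mathbb F_7[x]/(f_5)$ one finds $x^7=5x^4+x^3+6x^2+x+1$ and $x^{49}=x^4+5x^2$, so that
\[
x^{49}-x=x(x+1)(x^2-x-1).
\]
The remainders of $f_5$ on division by these three factors are $-2$, $-1$ and $-2$. Hence $f_5$ is coprime to $x^{49}-x$. It thus has no factor of degree one or two over $\mathbb F_7$, and so it is irreducible.

It follows that $f$ is either irreducible over $\mathbb Q$ or has a rational root. A rational root would have denominator dividing $9$, and would give a root modulo $5$. But the values of $f$ at $0,1,2,3,4$ are $4,4,1,1,3$ modulo $5$. So $f$ is irreducible, and its Galois group is transitive on the six roots. By (ii) the group contains a $5$-cycle, so it is doubly transitive and hence primitive. By (iii) it is not solvable, and by (i) the root $r$ is not expressible by radicals.

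Finally, $r$ solves the quadratic equation $b^-(1+r^2)=5-r$. If $b^-$ were expressible by radicals, then $r$ would be too.
\end{proof}

\section{Proof of the enclosure for rating scales}\label{app_scale}

\begin{prop}
If $S$ is bounded, its gaps have length at most $h$, and $\sigma_a\ge h/2$ for all $a$, then \eqref{bracket} holds.
\end{prop}

\begin{proof}
The inequalities involving $\beta^\pm(0)$ hold because $S\subseteq[m,M]$. For each $\epsilon$, the reduced variances are attainable on $[m,M]$, by shrinking compatible outcomes toward their means. Take $(X_0,\dots,X_{K-1})$ attaining $\beta^-(\epsilon)$, and put $Y^a=R(X_a)$ with a common $U$. The means are unchanged. Since $R$ is nondecreasing, $\max_aY^a=R(\max_aX_a)$, so the benefit is unchanged too.

Let $q^\epsilon$ be the vector of second moments after rounding, and let $\mathbf q=(q_a)_a$. Since $0\le\omega(s)-s^2\le h^2/4$ on $[m,M]$, we have $q_a^\epsilon\ge q_a$ when $\epsilon_a=0$, and $q_a^\epsilon\le q_a$ when $\epsilon_a=h^2/4$. We claim that $\mathbf q$ lies in the convex hull of the vectors $q^\epsilon$. Otherwise, some vector $\gamma$ would satisfy $\gamma\cdot(q^\epsilon-\mathbf q)>0$ for all $\epsilon$. This fails when $\epsilon_a=h^2/4$ exactly for those $a$ with $\gamma_a>0$.

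A mixture of the rounded distributions is therefore compatible, and its benefit is at most $\max_\epsilon\beta^-(\epsilon)$. Starting instead from distributions that attain $\beta^+(\epsilon)$ gives a compatible distribution with benefit at least $\min_\epsilon\beta^+(\epsilon)$.
\end{proof}

\end{document}
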